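\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{Remark}{Remark}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Green operators and determinants of self-adjoint Laplacians
on genus two polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the Kokotov--Lagota formulas for the determinants of the
holomorphic and the maximal singular Laplacians on a flat surface of genus two with
one conical point. The Green operator of each of them is a finite rank correction of
the Friedrichs one, and a single Mellin integral turns this fact into the ratio of
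determinants. The proof also corrects the numerical constant in these formulas, which
is $8/9$ rather than $2\pi^2/27$.

\section{Introduction}

On a polyhedral surface the Laplacian becomes self-adjoint only after boundary
conditions are imposed at the vertices, and its $\zeta$-regularized determinant depends
on these conditions. For conic manifolds this dependence was studied in \cite{LMP} and
\cite{KLP}. For polyhedral surfaces Hillairet and Kokotov \cite{HK} expressed it through
the $S$-matrix. Recently Liou \cite{Liou} obtained a comparison formula in terms of Weyl
functions, under a regularity hypothesis on the zeta functions.

Kokotov and Lagota \cite[Theorem 1]{KL} made the comparison explicit for a surface of
genus two with one conical point. They related the determinants of the maximal singular
extension $\Delta_{sing}$ and of the holomorphic extension $\Delta_{hol}$ to that of the
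Friedrichs extension $\Delta_F$, by means of two matrices $T(0)$ and $P(0)$ of
holomorphic invariants. Their proof describes the domain of the adjoint Laplacian by
weighted Sobolev estimates and finds $S(0)$ from Roelcke's formula. It then combines
Krein's formula with identities for $S'(\lambda)$ to get a trace formula, applies the
general comparison theorem of \cite{HK} to the asymptotics of $S(\lambda)$, and lets
$\lambda\to0$. The arguments of \cite{HK} and \cite{Liou}, which cover many more
extensions, also pass through Krein's formula and the trace formula.

In this paper we prove the theorem of \cite{KL} directly. We remove the constant
functions at the start and invert the operators at $\lambda=0$, which amounts to solving
a linear system of size $2$ or $4$. The relative Fredholm determinant is then a
determinant of the same size. Only its leading term at infinity is needed, and the zeta
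functions are obtained by integrating its logarithm along a ray. There is no trace
formula, no derivative of $S(\lambda)$, no contour around the spectrum and no limit
$\lambda\to0$, and negative eigenvalues need no separate argument. Roelcke's formula is
replaced by a check of periods, and the weighted estimates by one application of the
Cauchy--Schwarz inequality. No result of \cite{KL}, \cite{HK} or \cite{Liou} is assumed.

The statement has to be corrected in one respect. The constant $2\pi^2/27$ in \cite{KL}
(we refer to the arXiv version) comes from a slip in normalizing a Bessel function, and
the true value is $8/9$; see Remark~\ref{r:const}. The hypotheses and the matrices
in Theorem~\ref{t:main} are those of \cite{KL}.

The individual tools are known. Formula (\ref{GL}) is the case $\lambda=0$ of Krein's
formula, and (\ref{WA}) is a Weinstein--Aronszajn determinant. Harmonic functions with
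poles are built from differentials of the second kind in \cite{HK}, and the cut-off
Bessel solutions are taken from \cite{KL}. The idea of reading a zeta determinant from
the asymptotics of a Fredholm determinant is found in Voros \cite{Voros} and Friedlander
\cite{Fr}; see also \cite{Scott}, \cite{HL}. Our contribution is the shorter route
through these tools and the corrected constant.

\section{Green operators of the self-adjoint Laplacians}

\subsection{The three extensions}

Let $X$ be a compact Riemann surface of genus two with a flat conformal metric having a
single conical point $P$, of angle $6\pi$. Let $dS$ be the area element. In the
distinguished local parameter $z$ the metric is $9|z|^4|dz|^2$; we fix a small disc
$D=\{|z|<\delta\}$. Let $\Delta\geq0$ be the Laplacian on $C_0^\infty(X\setminus\{P\})$.
The domain of its adjoint $\Delta^*$ consists of the functions $u\in L_2(X,dS)$ whose
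distributional Laplacian on $X\setminus\{P\}$ is also in $L_2(X,dS)$. Put
\begin{gather*}
(p_1,p_2,p_3,p_4)=(z^{-1},z^{-2},\bar z^{-1},\bar z^{-2}),\qquad
(q_1,q_2,q_3,q_4)=(\bar z,\bar z^2,z,z^2),\\
(m_1,m_2,m_3,m_4)=(1,2,1,2).
\end{gather*}
The following facts are standard (cf. \cite{Mooers}, \cite{KL}). A short proof is given
in the Appendix.

\begin{prop}\label{p:dom}
Every $u\in\cD(\Delta^*)$ has an expansion
\begin{equation}\label{exp}
u=\ell(u)\log|z|+\sum_{j=1}^4\sigma_j(u)p_j+c_0(u)+\sum_{j=1}^4\beta_j(u)q_j+o(|z|^2),
\qquad z\to0,
\end{equation}
whose coefficients are continuous in the graph norm. The domain of $\Delta_F$ is given
by $\ell=\sigma_1=\dots=\sigma_4=0$. The kernel of $\Delta_F$ consists of the constants,
its spectrum is discrete, and its nonzero eigenvalues satisfy $\lambda_k\geq ck$ with
$c>0$.
\end{prop}

For $n=2,4$ let $L_n$ be the restriction of $\Delta^*$ defined by
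\begin{equation}\label{bc}
\ell(u)=0,\qquad \sigma_j(u)=0\ \ (j>n),\qquad \beta_j(u)=0\ \ (j\leq n).
\end{equation}
These are the two extensions considered in \cite{KL}: $L_2=\Delta_{hol}$ and
$L_4=\Delta_{sing}$.

Let $\cH\subset L_2(X,dS)$ be the subspace of functions with zero mean. It is the range
of $\Delta_F$. The Green operator $G=(\Delta_F|_{\cH})^{-1}$ is positive and compact on
$\cH$. By Proposition~\ref{p:dom}, the functionals $f\mapsto\beta_j(Gf)$ are bounded.

\subsection{Harmonic functions with a pole at the conical point}

Choose a canonical basis of cycles. Let $v_1,v_2$ be the normalized holomorphic
differentials, $\mathbb B$ their matrix of $b$-periods, and $Y=\Im\mathbb B>0$. Let $W$
be the canonical meromorphic bidifferential \cite[Chapter 1]{Fay}. It is symmetric, its
only pole is a double pole on the diagonal, and
\begin{equation}\label{per}
\oint_{a_\alpha}W(\cdot,w)=0,\qquad \oint_{b_\alpha}W(\cdot,w)=2\pi i\,v_\alpha(w).
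\end{equation}
Near $P$ we identify differentials with their coefficients in the distinguished
parameter. The Schiffer bidifferential has the form
\[
W(z,w)-\pi\sum_{\alpha,\gamma}(Y^{-1})_{\alpha\gamma}v_\alpha(z)v_\gamma(w)
=\frac1{(z-w)^2}+h(z,w)
\]
with $h$ holomorphic and symmetric. Define $2\times2$ matrices $A$ and $B$ by
\[
A_{km}=\frac1k\,\partial_z^{k-1}\partial_w^{m-1}h(0,0),\qquad
B_{km}=\frac\pi k\sum_{\alpha,\gamma}(Y^{-1})_{\alpha\gamma}\,
v_\alpha^{(m-1)}(0)\,\overline{v_\gamma^{(k-1)}(0)}.
\]
In this notation the explicit matrices in Theorem 1 of \cite{KL} are
\begin{equation}\label{TP}
T(0)=\begin{pmatrix}-A&\bar B\\ B&-\bar A\end{pmatrix},\qquad P(0)=B,
\end{equation}
and we take (\ref{TP}) as their definition. If $V_{\alpha m}=v_\alpha^{(m-1)}(0)$, then
$B=\pi\diag(1,\frac12)V^*Y^{-1}V$. Hence
\begin{equation}\label{wr}
\det P(0)=\frac{\pi^2}{2}\,\frac{|v_1(0)v_2'(0)-v_2(0)v_1'(0)|^2}{\det Y}.
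\end{equation}

\begin{prop}\label{p:harm}
There are functions $g_1,\dots,g_4\in\cH$, harmonic on $X\setminus\{P\}$, such that
$g_j-p_j$ is bounded near $P$. The matrices $M_n=(\beta_k(g_j))_{k,j\leq n}$ are
\begin{equation}\label{M}
M_2=-B,\qquad M_4=-\begin{pmatrix}B&\bar A\\ A&\bar B\end{pmatrix}.
\end{equation}
In particular, $\det M_2=\det P(0)$ and $\det M_4=\det T(0)$.
\end{prop}

\noindent{\bf Proof.} For $w\in D$ consider the closed one-form
\[
\eta_w=-W(\cdot,w)+\pi\sum_{\alpha,\gamma}(Y^{-1})_{\alpha\gamma}\,v_\gamma(w)\,
(v_\alpha-\bar v_\alpha).
\]
The $a$-periods of $v_\alpha-\bar v_\alpha$ are zero and its $b$-periods are the entries
of $2iY$. So by (\ref{per}) all the periods of $\eta_w$ vanish. Near $P$,
\[
\eta_w=-\Big(\frac1{(z-w)^2}+h(z,w)\Big)dz
-\pi\sum_{\alpha,\gamma}(Y^{-1})_{\alpha\gamma}\,v_\gamma(w)\,
\overline{v_\alpha(z)}\,d\bar z,
\]
and there is no residue. Thus $\partial_w^{m-1}\eta_w|_{w=0}=dg_m$ for $m=1,2$, where
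$g_m$ is single-valued and harmonic on $X\setminus\{P\}$. Integration gives
\[
g_m=z^{-m}+{\rm const}-\sum_{k=1}^2\big(A_{km}z^k+B_{km}\bar z^k\big)+O(|z|^3).
\]
Choose the constant so that $g_m$ has zero mean, and put $g_{m+2}=\bar g_m$. This proves
(\ref{M}). The matrix $T(0)$ is obtained from $M_4$ by interchanging two pairs of rows
and changing the signs of two rows and of two columns. $\square$

\subsection{The Green operators of $\Delta_{hol}$ and $\Delta_{sing}$}

From now on $n\in\{2,4\}$ is fixed, and we write
\[
L=L_n,\qquad \beta=(\beta_1,\dots,\beta_n)^t,\qquad
E:\mathbb C^n\to\cH,\ \ Ex=\sum_{j\leq n}x_jg_j,\qquad M=M_n=\beta E.
\]

\begin{prop}\label{p:green}
One has $\dim\Ker L=1+\dim\Ker M$. If $\det M\neq0$, then $L$ is the orthogonal sum of
the zero operator on the constants and a self-adjoint operator in $\cH$ with inverse
\begin{equation}\label{GL}
G_L=G-EM^{-1}\beta G.
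\end{equation}
\end{prop}

\noindent{\bf Proof.} By Proposition~\ref{p:dom}, the functions satisfying the first two
conditions in (\ref{bc}) are exactly those of the form
\[
u={\rm const}+Gf+Ex,\qquad f\in\cH,\quad x\in\mathbb C^n.
\]
This representation is unique, since $x_j=\sigma_j(u)$ and $f=\Delta^*u$. The third
condition is the linear system
\[
\beta Gf+Mx=0.
\]
Taking $f=0$ gives the kernel, and solving for $x$ gives (\ref{GL}).

It remains to check that $G_L$ is symmetric. Let $f\in\cH$ be smooth and vanish near
$P$. Then $u=Gf$ is harmonic in a full neighbourhood of $P$. With $\rho=|z|$ and
$\varepsilon$ small, Green's formula gives
\[
\int_Xf\bar g_j\,dS=\oint_{\rho=\varepsilon}
(\bar g_j\,\partial_\rho u-u\,\partial_\rho\bar g_j)\,|dz|=4\pi m_j\,\beta_j(u),
\]
because $\bar g_j-1/q_j$ is also harmonic at $P$. By density, $E^*=\Lambda\beta G$ with
$\Lambda=4\pi\diag(m_1,\dots,m_n)$. Thus $G_L=G-E(\Lambda M)^{-1}E^*$, and $\Lambda M$
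is Hermitian by (\ref{M}). $\square$

\section{Comparison of determinants}

In Propositions \ref{p:F} and \ref{p:zeta} we assume that $\det M\neq0$.

\subsection{The relative Fredholm determinant}

Let $t=i\tau$ with $\tau\geq0$, and let $R_t=(1+tG)^{-1}$, so that $\|R_t\|\leq1$. The
operator $R_t(1+tG_L)$ is invertible and differs from the identity by an operator of
finite rank. Put
\[
F(t)=\det\big(R_t(1+tG_L)\big).
\]

\begin{prop}\label{p:F}
As $t\to i\infty$,
\begin{equation}\label{Fas}
F(t)=C\,t^{n/2}\big(1+O(|t|^{-1})\big),\qquad C=\frac{(9/8)^{n/2}}{\det M}.
\end{equation}
\end{prop}

\noindent{\bf Proof.} Use (\ref{GL}), the rule $\det(1+UU')=\det(1+U'U)$, and the
identity $1-tGR_t=R_t$:
\begin{equation}\label{WA}
F(t)=\det(1-tR_tE\,M^{-1}\beta G)=\det(1-tM^{-1}\beta GR_tE)
=\frac{\det(\beta R_tE)}{\det M}.
\end{equation}

We compare $R_tg_j$ with a solution on the cone. For $0<\nu<1$ the modified Bessel
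function $K_\nu=\frac{\pi}{2\sin\pi\nu}(I_{-\nu}-I_\nu)$ satisfies
\begin{equation}\label{bes}
\varphi_\nu(x):=\frac{2}{\Gamma(\nu)}\Big(\frac x2\Big)^{\nu}K_\nu(x)
=1-\kappa_\nu x^{2\nu}+O(x^2),\qquad
\kappa_\nu=\frac{\Gamma(1-\nu)}{4^\nu\,\Gamma(1+\nu)},
\end{equation}
as $x\to0$. Both $\varphi_\nu$ and $\varphi_\nu'$ decay exponentially along the ray
$\arg x=\pi/4$; see \cite[\S\S10.25, 10.27, 10.40]{NIST}. Let $\chi\in C_0^\infty(D)$ be
radial and equal to $1$ near $P$. Put $\nu_j=m_j/3$ and
\[
\Phi_j=\chi\,p_j\,\varphi_{\nu_j}\big(\sqrt t\,|z|^3\big),\qquad
f_j=(\Delta^*+t)\Phi_j .
\]
In the polar coordinates $r=|z|^3$, $\theta=3\arg z$ of the cone, $\Phi_j$ is a constant
multiple of $\chi K_{\nu_j}(\sqrt t\,r)e^{\mp i\nu_j\theta}$. Hence $\Phi_j$ and $f_j$
have zero mean, $f_j$ is supported in ${\rm supp}\,\nabla\chi$, and
$\|f_j\|=O(e^{-c\sqrt{|t|}})$ with $c>0$. Since $p_j|z|^{2m_j}=q_j$, (\ref{bes}) gives
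\[
\Phi_j=p_j-\kappa_{\nu_j}t^{\nu_j}q_j+O(|z|^4),\qquad z\to0.
\]
Thus $g_j-\Phi_j$ lies in $\cD(\Delta_F)\cap\cH$, and its Laplacian is $t\Phi_j-f_j$.
In other words $g_j=(1+tG)\Phi_j-Gf_j$, so that
\[
R_tg_j=\Phi_j-GR_tf_j.
\]
Apply $\beta$. Since $\beta G$ is bounded and $\|R_t\|\leq1$, we get
\[
\beta R_tE=-\diag(\kappa_{\nu_j}t^{\nu_j})_{j\leq n}+O(e^{-c\sqrt{|t|}}).
\]
Finally, $n$ is even and
\[
\kappa_{1/3}\,\kappa_{2/3}
=\frac14\cdot\frac{\Gamma(2/3)\,\Gamma(1/3)}{\frac13\Gamma(1/3)\cdot\frac23\Gamma(2/3)}
=\frac98 .
\]
Now (\ref{Fas}) follows from (\ref{WA}). $\square$

\subsection{The zeta functions}

Let $\mu_k$ be the nonzero eigenvalues of $L$, ordered by absolute value. Since $G>0$
and $G_L-G$ has rank at most $n$, at most $n$ of them are negative, and
$|\mu_{k+n}|\geq\lambda_k\geq ck$. So $G$ and $G_L$ are Hilbert--Schmidt, and the series
\[
\zeta_F(s)=\sum_k\lambda_k^{-s},\qquad \zeta_L(s)=\sum_k\mu_k^{-s}
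\]
converge absolutely for $\Re s>1$. For $\mu_k<0$ we take $\arg\mu_k=\pi$.

The function $\zeta_F$ continues meromorphically to $\mathbb C$ and is regular at $0$
(\cite{Cheeger}, \cite{Kok}); this is what defines
${\det}^*\Delta_F=\exp(-\zeta_F'(0))$. The next proposition shows that
${\det}^*L=\exp(-\zeta_L'(0))$ is defined as well. Another choice of $\arg\mu_k$ for the
negative eigenvalues changes $\zeta_L'(0)$ by a multiple of $2\pi i$ and does not affect
${\det}^*L$.

\begin{prop}\label{p:zeta}
The function $Z=\zeta_L-\zeta_F$ extends holomorphically to $\Re s>-1$, and
$\exp Z'(0)=C$, where $C$ is the constant in (\ref{Fas}).
\end{prop}

\noindent{\bf Proof.} Recall the Carleman determinant
$\det_2(1+U)=\prod_k(1+u_k)e^{-u_k}$ of a Hilbert--Schmidt operator $U$ with eigenvalues
$u_k$. If $Q$ is of trace class, then \cite[Chapter 9]{Simon}
\[
{\det}_2\big((1+U)(1+Q)\big)={\det}_2(1+U)\,\det(1+Q)\,e^{-\Tr(Q+UQ)}.
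\]
Take $U=tG$ and $1+Q=R_t(1+tG_L)$, so that $Q+UQ=t(G_L-G)$. With $b=\Tr(G_L-G)$ and
$\psi(x)=\log(1+x)-x$ (principal branch), this gives
\begin{equation}\label{logF}
\log F(i\tau)-ib\tau=\sum_k\psi(i\tau/\mu_k)-\sum_k\psi(i\tau/\lambda_k),
\end{equation}
where $\log F$ is the continuous branch with $\log F(0)=0$.

Let $1<\Re s<2$. Integration by parts and Euler's beta integral give
\[
\int_0^\infty\psi(y\tau)\,\tau^{-s-1}d\tau=\frac{\pi\,y^s}{s\sin\pi s}
\]
for $y>0$, and hence for $|\arg y|<\pi$ by analyticity. For $y=i/\mu$ with real
$\mu\neq0$ of either sign, $y^s=e^{i\pi s/2}\mu^{-s}$. The integral of the absolute
value is then a constant times $|\mu|^{-\Re s}$, so (\ref{logF}) can be integrated term
by term:
\begin{equation}\label{mel}
e^{i\pi s/2}Z(s)=\frac{s\sin\pi s}{\pi}
\int_0^\infty\big(\log F(i\tau)-ib\tau\big)\,\tau^{-s-1}d\tau .
\end{equation}

The expression (\ref{logF}) is $O(\tau^2)$ as $\tau\to0$. Put $a=n/2$. By (\ref{Fas}),
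\[
\log F(i\tau)=a\log\tau+\omega+O(\tau^{-1})\quad\text{as }\tau\to\infty,
\qquad e^{\omega}=i^aC.
\]
Splitting the integral in (\ref{mel}) at $\tau=1$, we see that it equals
\[
\frac a{s^2}+\frac\omega s-\frac{ib}{s-1}
\]
plus a function holomorphic for $-1<\Re s<2$. The factor $s\sin\pi s$ cancels the poles,
and $e^{i\pi s/2}Z(s)=a+\omega s+O(s^2)$ as $s\to0$. Therefore
$Z'(0)=\omega-i\pi a/2$ and $\exp Z'(0)=C$. $\square$

\subsection{The comparison formulas}

\begin{thm}\label{t:main}
Let $T(0)$ and $P(0)$ be given by (\ref{TP}). One has $\dim\Ker\Delta_{sing}=1$ if and
only if $\det T(0)\neq0$, and in this case
\[
{\det}^*\Delta_{sing}=\Big(\frac89\Big)^2\det T(0)\;{\det}^*\Delta_F .
\]
One has $\dim\Ker\Delta_{hol}=1$ if and only if $P$ is not a Weierstrass point of $X$,
and in this case
\[
{\det}^*\Delta_{hol}=\frac89\,\det P(0)\;{\det}^*\Delta_F
=\frac{4\pi^2}{9}\,\frac{|v_1(0)v_2'(0)-v_2(0)v_1'(0)|^2}{\det\Im\mathbb B}\;
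{\det}^*\Delta_F .
\]
\end{thm}

\noindent{\bf Proof.} By Proposition~\ref{p:green}, $\dim\Ker L_n=1$ if and only if
$\det M_n\neq0$. In this case Propositions \ref{p:F} and \ref{p:zeta} give
\[
\frac{{\det}^*L_n}{{\det}^*\Delta_F}=e^{-Z'(0)}=\frac1C=\Big(\frac89\Big)^{n/2}\det M_n .
\]
By Proposition~\ref{p:harm}, $\det M_4=\det T(0)$ and $\det M_2=\det P(0)$. The
Wronskian in (\ref{wr}) is zero exactly when some nonzero holomorphic differential has a
double zero at $P$, that is, when $P$ is a Weierstrass point. $\square$

\begin{Remark}\label{r:const}
{\rm In \cite{KL} the constant $2\pi^2/27$ stands in place of $8/9$. The two values
cannot both be right, because $\det P(0)>0$ away from the Weierstrass points. The
discrepancy arises in the expansions of the functions $\Phi_{1/3}$ and $\Phi_{2/3}$ in
Section~3 of \cite{KL}. There the coefficients $\kappa_{1/3}$ and $\kappa_{2/3}$ of
(\ref{bes}) each carry an extra factor $2\sqrt3/\pi$, and indeed
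\[
\frac98\Big(\frac{2\sqrt3}{\pi}\Big)^2=\frac{27}{2\pi^2}.
\]
Our $\kappa_\nu$ agrees with the $S$-matrix of the infinite cone computed in
\cite[Section 3]{HK}. Also, by (\ref{M}) the coefficient of $\bar z^k$ in $g_m$ is
$-B_{km}$, whereas \cite{KL} has $+B_{km}$. This sign does not change either
determinant.}
\end{Remark}

\section{Appendix}

Here we prove Proposition~\ref{p:dom}. The spaces $L_2(D)$ and $H^2(D)$ are taken with
respect to the Lebesgue measure $d^2z$.

\medskip
\noindent{\bf Step 1. The expansion.} Let $u\in\cD(\Delta^*)$ and
$\phi=9|z|^4\Delta^*u$. Then $-4\partial\bar\partial u=\phi$ in $D\setminus\{0\}$, and
$\|z^{-2}\phi\|_{L_2(D)}\leq3\|\Delta^*u\|$. The logarithmic potential
\[
u_0(z)=-\frac1{2\pi}\int_D\log|z-w|\,\phi(w)\,d^2w
\]
belongs to $H^2(D)$ and solves the same equation. Write
\begin{gather*}
\log|z-w|=\log|w|-\Re\Big(\frac zw+\frac{z^2}{2w^2}\Big)+k(w/z),\\
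k(y)=\log\Big|1-\frac1y\Big|+\Re\Big(\frac1y+\frac1{2y^2}\Big).
\end{gather*}
The function $y^2k(y)$ is locally square integrable and is $O(|y|^{-1})$ at infinity.
Hence
\[
\int_D|w^2k(w/z)|^2\,d^2w=|z|^6\int_{|y|<\delta/|z|}|y^2k(y)|^2\,d^2y
=O\big(|z|^6\log(1/|z|)\big).
\]
By the Cauchy--Schwarz inequality, $u_0$ is a linear combination of $1,q_1,\dots,q_4$,
with coefficients $O(\|\Delta^*u\|)$, plus a remainder $o(|z|^2)$.

The difference $u-u_0$ is harmonic in $D\setminus\{0\}$, so it is a series in $\log|z|$
and the integer powers of $z$ and of $\bar z$. Each of its angular Fourier modes is
square integrable with the weight $|z|^4$, which excludes the exponents $\leq-3$. Each
coefficient of the series is bounded by a constant times the $L_2$-norm of $u-u_0$ on a
fixed annulus, and hence by a constant times the graph norm of $u$. This proves
(\ref{exp}) and the continuity of its coefficients.

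\medskip
\noindent{\bf Step 2. The Friedrichs extension.} Let $dS_0$ be the area element of a
smooth conformal metric on $X$, so that $dS\leq{\rm const}\cdot dS_0$. The Dirichlet
integral is conformally invariant. By the Poincar\'e inequality, the form norm of
$\Delta$ is therefore equivalent to the norm of $H^1(X)$. A point has zero capacity, so
the form domain is all of $H^1(X)$, and $\cD(\Delta_F)=\cD(\Delta^*)\cap H^1(X)$. Since
$u_0\in H^2(D)$, a function $u\in\cD(\Delta^*)$ lies in $H^1(X)$ exactly when $u-u_0$
has finite Dirichlet integral near $P$, that is, when $\ell(u)$ and all the
$\sigma_j(u)$ vanish.

The Dirichlet integral is zero only on the constants, and $H^1(X)$ embeds compactly in
$L_2(X,dS)$. The bound $\lambda_k\geq ck$ follows from the min--max principle, the
inequality $dS\leq{\rm const}\cdot dS_0$, and Weyl's law for the smooth metric.
$\square$

\end{document}
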